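\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\duav}[1]{\langle #1\rangle}
\newcommand{\duaV}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A short existence proof in Musielak-Orlicz spaces]{A short existence proof for doubly-nonlinear evolution equations in Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akagi and Schimperna constructed strong solutions of $\alpha(x,u_t)+B(u)\ni f$, where $\alpha$ is the derivative of a Musielak-Orlicz function and $B$ is the subdifferential of a convex energy with a compactness property. We give a short proof of their theorem from textbook properties of the underlying spaces. On each time step we minimize over the velocity, so that $f$ need not be approximated. Compactness is used only at fixed times, and the chain rule follows from the subgradient inequality and Jensen's inequality. No Yosida approximation, maximal monotone operator theory or Aubin-Lions lemma is needed. We also show that one clause of the original statement, weak continuity in an auxiliary space, can fail if that space is not reflexive, and that a reflexive choice is always available.
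\end{abstract}

\maketitle

\section{Introduction}

The study of \emph{doubly-nonlinear evolution equations} of the type
\[
 A(u_t)+B(u)\ni f,
\]
with monotone operators $A$ and $B$, goes back to Barbu~\cite{B75} and Arai~\cite{Arai}. Colli and Visintin~\cite{CV} and Colli~\cite{Colli} solved the Cauchy problem without time regularity of $f$, when $B$ is a subdifferential with a compactness property and $A$ has power growth. The velocity $u_t$ then lies in a Lebesgue-Bochner space, and this structure is lost when the growth of $A$ varies from point to point. Akagi and Schimperna dealt with variable exponents in~\cite{AS14}. In~\cite{AS} they turned to the equation
\begin{equation}\label{pde}
 \alpha(x,u_t)+B(u)\ni f \quad\text{in } Q=\Omega\times(0,T),
\end{equation}
where $\alpha=\partial_r\varphi$, and both $\varphi(x,r)$ and its conjugate satisfy the $\Delta_2$-condition. Their main result, \cite[Theorem 3.12]{AS}, provides a strong solution with $u_t$ in the \emph{Musielak-Orlicz space} $L^\varphi(Q)$ for every $f\in L^{\varphi^*}(Q)$.

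The proof in~\cite{AS} passes to the limit in the implicit Euler scheme by means of a subdifferential calculus developed for the purpose. It uses a coercivity estimate for the modular (Lemma~4.2 there), a maximality criterion (Theorem~5.3), a comparison of space-time and pointwise subdifferentials (Lemma~5.7), an Aubin-Lions lemma (Theorem~6.2), and the strong convergence of time averages of $f$ (Lemma~8.1). Its central tool is a chain rule, obtained from modular versions of the resolvent, the Yosida approximation and the Moreau-Yosida regularization (Section~7).

There are also general theories that allow nonconvex energies. Mielke, Rossi and Savar\'e~\cite{MRS} use variational interpolants and Young measures. Pinzi, Riva and Savar\'e~\cite{PRS} avoid time discretization through a relaxation in spaces of measures and a minimax theorem. In both works a chain rule enters as a hypothesis. Ruf~\cite{Ruf} develops an extensive theory in nonreflexive spaces, aimed among other things at Orlicz integrands without the $\Delta_2$-condition. These works have a wider scope, and they need correspondingly heavier tools.

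Our purpose is to prove the theorem of~\cite{AS} without any of this machinery. We keep the outline of~\cite{CV,Colli,AS}: discretize in time, use compactness to identify the limit of the $B$-term, and use the chain rule to identify that of the $A$-term. Three observations make it short.
\begin{enumerate}
\item[(i)] On each time step we minimize over \emph{time-dependent} velocities. The scheme then contains $f$ itself and is posed in $L^\varphi(Q)$ from the start. Its optimality condition, with two choices of test function, yields all the discrete information we need.
\item[(ii)] Weak convergence of the velocities implies weak convergence of the states at each time. The states lie in a compact set, so this convergence is strong.
\item[(iii)] Since $\varphi$ does not depend on $t$, averaging in time does not increase the modular. Hence one may pass to the limit in the subgradient inequality between the times $t$ and $t+h$. This gives half of the chain rule, and reversing time gives the other half.
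\end{enumerate}
These devices have antecedents. The scheme in (i) is a minimizing movement whose cost is a minimal action; see Rossi and Savar\'e~\cite{RS} for that point of view. Observation (ii) is a standard compactness argument. The argument in (iii) adapts the difference-quotient proof of the integration by parts formula of Alt and Luckhaus~\cite[Lemma~1.5]{AL}, and it replaces the regularization method of Br\'ezis~\cite[Lemme~3.3]{Br} followed in~\cite{AS14,AS}. Our contribution is to show that together they suffice. We do not discuss the extension to non-potential operators in~\cite[Section~9]{AS}.

One clause of~\cite[Theorem 3.12]{AS} has to be qualified. The hypotheses require the existence of a Banach space $X$ in which the energy is coercive, and the solution is asserted to be weakly continuous in $X$. This is false for some nonreflexive $X$. We prove it for every reflexive $X$, and we show that under the original hypotheses $X$ can always be chosen reflexive. All other assertions are proved for arbitrary $X$.

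Section~\ref{S:pre} lists the facts on Musielak-Orlicz spaces that we take from the literature, and Section~\ref{S:main} states the theorem. Section~\ref{S:lem} contains two elementary lemmas, Section~\ref{S:chain} the chain rule, and Section~\ref{S:proof} the existence proof. Section~\ref{S:X} concerns the role of $X$.

\smallskip\noindent
{\bf Notation.} Throughout, $\Omega\subset\R^N$ is open with finite measure, $0<T<\infty$ and $Q=\Omega\times(0,T)$. We abbreviate $v(\cdot,t)$ to $v(t)$, and $\chi_S$ is the characteristic function of a set $S$ of times. Constants $C$ are independent of $t$ and of the discretization.

\section{Preliminaries}\label{S:pre}

Let $D$ be $\Omega$ or $Q$. Let $\varphi:\Omega\times\R\to[0,\infty)$ be measurable in $x$, and convex and even in $r$. Its conjugate is $\varphi^*(x,s)=\sup_{r\in\R}\{rs-\varphi(x,r)\}$. We suppose that
\begin{equation}\label{int}
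 \varphi(\cdot,1),\ \varphi^*(\cdot,1)\in L^1(\Omega),
\end{equation}
and that for some $K\ge2$, a.e.\ $x$ and all $r\ge0$,
\begin{equation}\label{D2}
 \varphi(x,2r)\le K\varphi(x,r),\qquad \varphi^*(x,2r)\le K\varphi^*(x,r).
\end{equation}
The second inequality at $r=0$ forces $\varphi(x,0)=\varphi^*(x,0)=0$. The two \emph{modulars} are
\[
 \varrho_D(v)=\int_D\varphi(x,v),\qquad \varrho^*_D(v)=\int_D\varphi^*(x,v).
\]
The space $L^\varphi(D)$ consists of the measurable $v$ with finite Luxemburg norm $\|v\|=\inf\{\lambda>0:\varrho_D(v/\lambda)\le1\}$, and $L^{\varphi^*}(D)$ is defined likewise.

\begin{prop}[Standard facts]\label{P:std}
Under these conditions the following hold.
\begin{enumerate}
\item[\rm(i)] $L^\varphi(D)$ is a separable reflexive Banach space. The pairing $\int_D gv$ identifies its dual with $L^{\varphi^*}(D)$, up to an equivalent norm.
\item[\rm(ii)] One has $\|v\|\le1+\varrho_D(v)$. The modular $\varrho_D$ is bounded on bounded sets, and $\|v_n\|\to0$ if and only if $\varrho_D(v_n)\to0$. The same is true of $\varrho_D^*$ on $L^{\varphi^*}(D)$.
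\end{enumerate}
\end{prop}

For (i) see \cite[Theorems 2.3.13, 2.5.10, 2.7.14 and Corollary 2.7.18]{DHHR}. These results apply when $\varphi$ and $\varphi^*$ are generalized $\Phi$-functions whose modulars are finite on simple functions and on the whole of the respective spaces. Here both functions tend to infinity with $|r|$ by Young's inequality. Finiteness follows from \eqref{int} and the bound $\varrho_D(2^kv)\le K^k\varrho_D(v)$, with its analogue for $\varrho_D^*$. Part (ii) follows from the same bound and \cite[Corollary 2.1.15]{DHHR}.

We shall use Young's inequality in the form
\begin{equation}\label{young}
 rs\le\tfrac12\varphi(x,r)+\tfrac12\varphi^*(x,2s).
\end{equation}

\section{Assumptions and main result}\label{S:main}

\subsection{Assumptions on $\alpha$ and base spaces}

\begin{assu}\label{A:alpha}
The function $\varphi$ satisfies the conditions of Section~\ref{S:pre} and is differentiable in $r$ for a.e.\ $x$. We put $\alpha=\partial_r\varphi$.
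\end{assu}

This is \cite[Assumption 3.1]{AS} without strict convexity, which we do not use. Indeed, a finite convex function on $\R$ is differentiable exactly when its subdifferential is single-valued. Set
\[
 V=L^\varphi(\Omega),\quad V^*=L^{\varphi^*}(\Omega),\qquad
 \calV=L^\varphi(Q),\quad \calV^*=L^{\varphi^*}(Q),
\]
with pairings $\duav{\cdot,\cdot}$ and $\duaV{\cdot,\cdot}$, respectively. Elements of $V$ and $V^*$, viewed as functions constant in time, belong to $\calV$ and $\calV^*$. We write $\partial$ for the subdifferential of convex analysis and put $A=\partial\varrho_\Omega$. Lemma~\ref{L:diff} will show that $A(v)=\{\alpha(\cdot,v)\}$.

\subsection{Assumptions on $B$}

The second hypothesis is \cite[Assumption 3.10]{AS}.

\begin{assu}\label{A:B}
We have $B=\partial\E$, where $\E:V\to[0,\infty]$ is convex and lower semicontinuous, with nonempty domain $D(\E)=\{\E<\infty\}$. There is a Banach space $X$, compactly embedded in $V$, such that every sublevel set of $\E+\varrho_\Omega$ is a bounded subset of $X$.
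\end{assu}

\subsection{Main result}

\begin{thm}[cf.\ {\cite[Theorem 3.12]{AS}}]\label{T:main}
Under Assumptions~\ref{A:alpha} and~\ref{A:B}, let $u_0\in D(\E)$ and $f\in\calV^*$. Then there is $u\in W^{1,1}(0,T;V)$ such that $u,u_t\in\calV$, $u(0)=u_0$ and
\begin{equation}\label{eq}
 A(u_t(t))+B(u(t))\ni f(t)\quad\text{in $V^*$ for a.e.\ } t\in(0,T).
\end{equation}
The terms $\alpha(\cdot,u_t)$ and $f-\alpha(\cdot,u_t)$ belong to $\calV^*$. The function $\E(u(\cdot))$ is absolutely continuous on $[0,T]$, and for all $a,b\in[0,T]$,
\begin{equation}\label{energy}
 \E(u(b))-\E(u(a))+\int_a^b\duav{\alpha(\cdot,u_t),u_t}\dd t=\int_a^b\duav{f,u_t}\dd t .
\end{equation}
Finally, $u([0,T])$ is a bounded subset of $X$, and $u:[0,T]\to X$ is weakly continuous if $X$ is reflexive.
\end{thm}

\begin{rem}
Reflexivity of $X$ is not mentioned in~\cite{AS}, but it is a hypothesis of the lemma \cite[Chapter~3, Lemma~8.1]{LM} invoked there for weak continuity. Proposition~\ref{P:X} shows that it cannot simply be omitted, and that requiring it excludes no energy $\E$.
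\end{rem}

\section{Two lemmas on the modular}\label{S:lem}

\begin{lem}\label{L:emb}
The space $\calV$ is continuously embedded in $L^1(0,T;V)$.
\end{lem}

\begin{proof}
Let $v\in\calV$. By Fubini's theorem, $v(t)\in V$ for a.e.\ $t$, and $\duav{g,v(\cdot)}$ is measurable for each $g\in V^*$. As $V$ is separable, $v$ is strongly measurable by Pettis' theorem. Proposition~\ref{P:std}(ii) gives $\int_0^T\|v(t)\|_V\dd t\le T+\varrho_Q(v)$, which is bounded on the unit ball of $\calV$.
\end{proof}

Testing with bounded functions of $x$ shows that Bochner integrals of $v\in\calV$ agree with the time integrals computed for a.e.\ fixed $x$.

\begin{lem}\label{L:diff}
Let $D$ be $\Omega$ or $Q$, and let $v,z\in L^\varphi(D)$. Then $\varrho_D^*(\alpha(\cdot,v))\le K\varrho_D(v)$ and
\[
 \lim_{\theta\to0_+}\frac{\varrho_D(v+\theta z)-\varrho_D(v)}{\theta}=\int_D\alpha(\cdot,v)z .
\]
Consequently, $\partial\varrho_D(v)=\{\alpha(\cdot,v)\}$ and $\varrho_D$ is weakly lower semicontinuous.
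\end{lem}

\begin{proof}
By convexity and \eqref{D2},
\begin{equation}\label{fenchel}
 \varphi(x,r)+\varphi^*(x,\alpha(x,r))=r\alpha(x,r)\le\varphi(x,2r)\le K\varphi(x,r),
\end{equation}
which gives the bound. For $0<\theta\le1$, the difference quotient of the integrand lies between the integrable functions $\alpha(\cdot,v)z$ and $\varphi(\cdot,v+z)-\varphi(\cdot,v)$. The limit follows by dominated convergence. Thus the convex functional $\varrho_D$ is G\^ateaux differentiable, so its derivative is its only subgradient. A functional with a subgradient at every point is weakly lower semicontinuous.
\end{proof}

\section{Chain-rule formula}\label{S:chain}

\begin{prop}[Chain rule]\label{P:chain}
Let $u\in W^{1,1}(0,T;V)$ with $u_t\in\calV$, and suppose that $e(t):=\E(u(t))$ is bounded on $[0,T]$. If $\eta\in\calV^*$ and $\eta(t)\in\partial\E(u(t))$ for a.e.\ $t$, then
\[
 e(b)-e(a)=\int_a^b\duav{\eta,u_t}\dd t\qquad\text{for all } 0\le a<b\le T.
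\]
\end{prop}

\begin{proof}
Since $u$ is continuous in $V$, the function $e$ is lower semicontinuous. Let $v$ equal $u_t$ on $(a,b)$ and zero at all other times. For $0<h<b-a$ put $v_h(t)=\frac1h\int_t^{t+h}v\dd s$. For a.e.\ $t\in(a,b)$ we have $u(t)+hv_h(t)=u(\min\{t+h,b\})$, so the subgradient inequality reads
\[
 h\duav{\eta(t),v_h(t)}\le e(\min\{t+h,b\})-e(t).
\]
Integrating over $(a,b)$ and dividing by $h$, we find
\begin{equation}\label{steklov}
 \int_a^b\duav{\eta,v_h}\dd t\le e(b)-\frac1h\int_a^{a+h}e\dd t .
\end{equation}
Jensen's inequality and Fubini's theorem give $\varrho_Q(v_h)\le\varrho_Q(v)$. Hence $(v_h)$ is bounded in the reflexive space $\calV$. It converges to $v$ in $L^1(0,T;V)$ as $h\to0_+$, and therefore weakly in $\calV$. By lower semicontinuity of $e$ at $a$, \eqref{steklov} yields
\[
 \int_a^b\duav{\eta,u_t}\dd t\le e(b)-e(a).
\]
The pair $u(T-\cdot)$, $\eta(T-\cdot)$ satisfies the same hypotheses. The inequality just proved, applied to this pair on $(T-b,T-a)$, is the opposite one.
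\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Approximation}

Fix $n\ge1$, and let $\tau=T/n$ and $I_k=((k-1)\tau,k\tau]$. Let $\calV_k$ be the closed subspace of functions in $\calV$ that vanish for $t\notin I_k$. Start from $u^0=u_0$. Given $u^{k-1}\in D(\E)$, let $v^k$ minimize
\[
 J_k(v)=\varrho_Q(v)-\duaV{f,v}+\E\Big(u^{k-1}+\int_{I_k}v\dd t\Big)
 \quad\text{over }\calV_k,
\]
and set $u^k=u^{k-1}+\int_{I_k}v^k\dd t$. By Lemmas~\ref{L:emb} and~\ref{L:diff}, $J_k$ is convex and lower semicontinuous. It is finite at $0$, and it is coercive because \eqref{young} gives $J_k(v)\ge\frac12\varrho_Q(v)-\frac12\varrho_Q^*(2f)$. Hence a minimizer exists, and $u^k\in D(\E)$.

Write $\bar t=\tau\lceil t/\tau\rceil$ for the first grid point not smaller than $t$, and define
\[
 v_n=\sum_{k=1}^nv^k,\quad \xi_n=\alpha(\cdot,v_n),\quad \eta_n=f-\xi_n,\quad
 \bar u_n(t)=u_0+\int_0^{\bar t}v_n\dd s .
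\]
Thus $\bar u_n=u^k$ on $I_k$. For $z\in\calV_k$ and $0<\theta\le1$, the inequality $J_k(v^k)\le J_k(v^k+\theta z)$ and the convexity of $\E$ give
\[
 \E(u^k)+\duaV{f,z}-\frac{\varrho_Q(v^k+\theta z)-\varrho_Q(v^k)}{\theta}
 \le\E\Big(u^k+\int_{I_k}z\dd t\Big).
\]
Letting $\theta\to0_+$, we obtain from Lemma~\ref{L:diff} the optimality condition
\begin{equation}\label{VI}
 \E(u^k)+\int_{I_k}\duav{\eta_n,z}\dd t\le\E\Big(u^k+\int_{I_k}z\dd t\Big)
 \qquad\text{for all } z\in\calV_k .
\end{equation}

We use \eqref{VI} twice. First, we take $z=-v^k$ and sum over $k$ to get
\begin{equation}\label{disc1}
 \E(\bar u_n(t))\le\E(u_0)+\int_0^{\bar t}\duav{\eta_n,v_n}\dd s
 \qquad\text{for all } t\in[0,T].
\end{equation}
Second, let $w\in D(\E)$ and let $S\subset(0,T)$ be measurable. Whenever $S_k=S\cap I_k$ has positive measure, we take $z=|S_k|^{-1}\chi_{S_k}(w-u^k)$. The right-hand side of \eqref{VI} is then $\E(w)$. Multiplying by $|S_k|$ and summing over $k$, we get
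\begin{equation}\label{disc2}
 \int_S\big[\E(\bar u_n)+\duav{\eta_n,w-\bar u_n}\big]\dd t\le|S|\,\E(w).
\end{equation}

\subsection{A priori estimates}

By \eqref{fenchel} we have $\xi_nv_n\ge\varphi(x,v_n)$. Together with \eqref{young}, this gives $\eta_nv_n\le\frac12\varphi^*(x,2f)-\frac12\varphi(x,v_n)$. So \eqref{disc1} implies
\[
 \E(\bar u_n(t))+\frac12\int_0^{\bar t}\varrho_\Omega(v_n)\dd s\le\E(u_0)+\frac12\varrho_Q^*(2f).
\]
By Proposition~\ref{P:std}(ii) and Lemmas~\ref{L:emb} and~\ref{L:diff}, it follows that
\begin{equation}\label{bounds}
 \|v_n\|_{\calV}+\|\xi_n\|_{\calV^*}+\|\bar u_n(t)\|_V+\E(\bar u_n(t))\le C
 \qquad\text{for all } t\in[0,T].
\end{equation}
In particular, Assumption~\ref{A:B} places all the $\bar u_n(t)$ in one compact subset of $V$.

\subsection{Convergence}

Along a subsequence, $v_n\rightharpoonup v$ in $\calV$ and $\xi_n\rightharpoonup\xi$ in $\calV^*$. Put
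\[
 u(t)=u_0+\int_0^tv\dd s,\qquad \eta=f-\xi .
\]
Then $u\in W^{1,1}(0,T;V)$, $u(0)=u_0$ and $u_t=v$. Also $u\in\calV$, since $u$ is measurable on $Q$ and $\varrho_\Omega(u(t))$ is bounded.

\smallskip\noindent
\emph{Step 1: strong convergence of the states.} For $t\in[0,T]$ and $g\in V^*$,
\[
 \duav{g,\bar u_n(t)-u(t)}=\duaV{\chi_{(0,t)}g,v_n-v}+\duaV{\chi_{(t,\bar t)}g,v_n}\to0,
\]
because $\varrho_Q^*(\chi_{(t,\bar t)}g)\le\tau\varrho_\Omega^*(g)\to0$. A weakly convergent sequence in a compact set converges strongly, so
\begin{equation}\label{strong}
 \bar u_n(t)\to u(t)\quad\text{in $V$ for every } t\in[0,T].
\end{equation}
Hence $\E(u(t))\le C$ by lower semicontinuity. Moreover, $\varrho_\Omega(\bar u_n(t)-u(t))$ is uniformly bounded and tends to zero for every $t$. Its integral in time tends to zero, which means that $\bar u_n\to u$ strongly in $\calV$.

\smallskip\noindent
\emph{Step 2: identification of $\eta$.} We pass to the limit in \eqref{disc2}. For the first term we use \eqref{strong} and Fatou's lemma. For the second we use $\eta_n\rightharpoonup\eta$ in $\calV^*$ and $\bar u_n\to u$ in $\calV$. Thus \eqref{disc2} holds with $u,\eta$ in place of $\bar u_n,\eta_n$. Since $S$ is arbitrary, for each $w\in D(\E)$ we have
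\[
 \E(u(t))+\duav{\eta(t),w-u(t)}\le\E(w)\qquad\text{for a.e.\ } t.
\]
The graph $\{(w,\E(w)):w\in D(\E)\}\subset V\times\R$ has a countable dense subset. For a.e.\ $t$, we have $\eta(t)\in V^*$ and the inequality holds on that subset, hence on the whole graph. Therefore $\eta(t)\in\partial\E(u(t))$ for a.e.\ $t$, and Proposition~\ref{P:chain} applies to $u$ and $\eta$.

\smallskip\noindent
\emph{Step 3: identification of $\xi$.} From \eqref{disc1} at $t=T$, \eqref{strong} and the chain rule,
\[
 \limsup_{n\to\infty}\duaV{\xi_n,v_n}
 \le\duaV{f,v}+\E(u_0)-\E(u(T))=\duaV{f-\eta,v}=\duaV{\xi,v}.
\]
For every $z\in\calV$ we have $\varrho_Q(z)\ge\varrho_Q(v_n)+\duaV{\xi_n,z-v_n}$. Taking the lower limit gives $\varrho_Q(z)\ge\varrho_Q(v)+\duaV{\xi,z-v}$. By Lemma~\ref{L:diff}, $\xi=\alpha(\cdot,u_t)$.

\smallskip
We have shown that $\alpha(\cdot,u_t)$ and $\eta=f-\alpha(\cdot,u_t)$ lie in $\calV^*$ and that \eqref{eq} holds. Since $\duav{\eta,u_t}\in L^1(0,T)$, Proposition~\ref{P:chain} gives the absolute continuity of $\E(u(\cdot))$ and the identity \eqref{energy}.

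Finally, $\E+\varrho_\Omega$ is bounded on $u([0,T])$, so this set is bounded in $X$. Suppose that $X$ is reflexive and $t_j\to t$. Every subsequence of $(u(t_j))$ has a further subsequence converging weakly in $X$. Its limit is $u(t)$, because $u$ is continuous in $V$. Hence $u$ is weakly continuous in $X$. \qed

\section{On weak continuity in $X$}\label{S:X}

This section justifies the form of the last clause of Theorem~\ref{T:main}. It is not used in the proof above.

\begin{prop}\label{P:X}
\begin{enumerate}
\item[\rm(i)] If Assumption~\ref{A:B} holds with some $X$, it also holds with a reflexive space containing $X$.
\item[\rm(ii)] There are data satisfying the hypotheses of \cite[Theorem 3.12]{AS} with $X=W^{1,\infty}(0,1)$ for which no solution is weakly continuous in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $W$ and $U$ be the unit balls of $X$ and $V$. Let $\|\cdot\|_j$ be the gauge of $2^jW+2^{-j}U$, and set
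\[
 Y=\Big\{w\in V:\ \|w\|_Y^2:=\sum_{j\ge1}\|w\|_j^2<\infty\Big\}.
\]
The set $W$ is convex, symmetric and relatively weakly compact in $V$. For such a set, the lemma of Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma~1]{DFJP} states that $Y$ is a reflexive Banach space, continuously embedded in $V$, whose unit ball contains $W$. This ball lies in the closure of $2^jW+2^{-j}U$ for every $j$. As $W$ is totally bounded in $V$, so is the ball. Hence $Y$ is compactly embedded in $V$, and bounded subsets of $X$ are bounded in $Y$.

(ii) Take $\Omega=(0,1)$, $T=1$ and $\varphi(x,r)=r^2/2$, so that $V=L^2(0,1)$. Let $\E$ be zero on the closed convex set
\[
 \{w\in W^{1,\infty}(0,1):\ |w|\le1,\ |w'|\le1\}
\]
and $+\infty$ elsewhere. Let $u_0(x)=x$ and $f(x,t)=\operatorname{sign}(t-x)$. The function $u(x,t)=|x-t|$ satisfies $u_t=f$ and $0\in\partial\E(u(t))$, so it solves \eqref{eq}. It is the only solution, because monotonicity of $\partial\E$ makes the $L^2$-distance between two solutions nonincreasing.

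The right derivative at $x=1/2$ is a bounded linear functional on the subspace of $W^{1,\infty}(0,1)$ where it exists. Extend it to $\ell\in X^*$ by the Hahn-Banach theorem. Then $\ell(u(t))=1$ for $t\le1/2$ and $\ell(u(t))=-1$ for $t>1/2$. So $u$ is not weakly continuous in $X$.
\end{proof}

\end{document}
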